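\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\calclayout

\newcommand{\B}{\mathbb{B}}
\newcommand{\En}{\operatorname{En}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Confdim}{\operatorname{Confdim}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Short proofs of Banach fixed point theorems]{Short proofs of the Banach \.Zuk criterion and of the fixed point theorem for random groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Oppenheim: the Banach \.Zuk criterion for groups acting on partite simplicial complexes, and the fixed point theorem on $L^p$ spaces and uniformly curved spaces for Gromov random groups of density greater than $\frac13$. In each case the fixed point comes from repeated averaging, and the estimates need only convexity of the norm. The statements improve as well. In dimension $n$ the threshold of the criterion rises from $\frac{1}{8n-3}$ to $\frac{1}{2n+1}$ and the complex need not be partite, while the relator length of the random group need not be divisible by $3$.
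\end{abstract}

\maketitle

\section{Introduction}

Let $\B$ be a Banach space. In the terminology of Bader, Furman, Gelander and Monod \cite{BFGM}, a topological group has property $(F\B)$ when each of its continuous affine isometric actions on $\B$ fixes a point. It has property $(FL^p)$ when this holds for all $L^p$ spaces. For a countable group, $(FL^2)$ is equivalent to Kazhdan's property (T).

Oppenheim \cite{OppZuk} proved two theorems about these properties. One is a local criterion for groups acting on partite complexes. The other concerns random groups in the Gromov density model, and confirmed a conjecture of Dru\c{t}u and Mackay \cite{DM}. We prove both by direct arguments (Theorems \ref{criterion intro} and \ref{random intro}), including their detailed forms. Apart from textbook facts, the only result that the proofs quote is the interpolation estimate by which $L^p$ spaces are uniformly curved.

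\subsection{Banach \.Zuk's criterion for groups acting on simplicial complexes}

Garland \cite{Gar}, \.Zuk \cite{Zuk1} and Ballmann--\'Swi\k{a}tkowski \cite{BS} showed that spectral gaps in the links of a complex force rigidity of a group that acts on it. In the Banach versions \cite{LS, OppGar, OppZuk}, the spectral gap is replaced by the norm of the random walk on vector valued functions.

Let $L=(V,E)$ be a finite connected graph and let $m(v)$ be the degree of $v$. For $f:V\to\B$ put $\Vert f\Vert^2=\sum_v m(v)|f(v)|^2$, and let $Af(v)$ be the mean of $f$ over the neighbors of $v$. If $L$ is bipartite, let $M$ replace $f$ on each side by its $m$-weighted mean over that side. Otherwise let $M$ replace $f$ by its $m$-weighted mean over $V$. Define
$$\lambda_L^{\B}=\Vert A(I-M)\Vert ,$$
the operator norm being taken on $\B$-valued functions.

\begin{theorem}[\.Zuk type criterion; Theorem \ref{criterion} is the detailed form]
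\label{criterion intro}
Let $n\ge2$, and let $X$ be a pure $n$-dimensional, gallery connected simplicial complex whose $1$-dimensional links $X_\tau$ are connected. Suppose that a locally compact unimodular group $G$ acts on $X$ simplicially, properly and cocompactly. Then $G$ has property $(F\B)$ for every Banach space $\B$ with
$$\max_{\tau\in X(n-2)}\lambda_{X_\tau}^{\B}<\frac1{2n+1}.$$
\end{theorem}

When $X$ is partite, its $1$-dimensional links are bipartite and $\lambda^{\B}_{X_\tau}$ is the constant used in \cite[Theorem 1.3]{OppZuk}, where the threshold is $\frac1{8n-3}$. Theorem \ref{criterion intro} therefore contains that theorem. For $n=2$, non-bipartite links and reflexive $\B$, the better threshold $\frac12$ is available in \cite{OppGar}.

The proof in \cite{OppZuk} builds $n+1$ projections from the coloring and bounds the angles between them. It then applies a convergence theorem for averaged projections from \cite{OppRobust} to obtain robust property (T), and converts that property into a fixed point theorem. Our proof applies the down-up random walk directly to equivariant maps $X(n)\to\B$ of the affine action. One inequality in a single link (Lemma \ref{link lemma}), summed over the links, shows that each step shrinks the energy of the map. No coloring and no angles enter, and robust property (T) is read off from the same estimate.

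The closest earlier argument is Oppenheim's proof of \cite[Theorem 2.6]{OppAngle}, a variant of \cite[Theorem 3.12]{OppRobust}, in which an average of projections contracts an energy. For partite complexes our walk is such an average, and we owe the contraction scheme to these papers. Lemma \ref{link lemma} takes the place of their commutator estimates. Fixed points of affine actions are also found by decreasing an energy in \cite{OppFP, LS}.

\subsection{Fixed point properties of random groups in the Gromov model}

\begin{definition}[Gromov density model \cite{Gro}]
Fix an alphabet $\mathcal A$ of $k\ge2$ letters and a density $0<d<1$. A random group in $\mathcal D(k,l,d)$ is $\Gamma=\langle\mathcal A\mid\mathcal R\rangle$, where $\mathcal R$ is uniformly distributed among the sets of $\lfloor(2k-1)^{dl}\rfloor$ cyclically reduced words of length $l$. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $l\to\infty$.
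\end{definition}

For $d>\frac13$ these groups a.a.s.\ have property (T), by \.Zuk \cite{Zuk2} and Kotowski--Kotowski \cite{KK} when $3$ divides $l$, and by Ashcroft \cite{Ash} in general. Dru\c{t}u and Mackay \cite{DM} obtained $(FL^p)$ for $k\ge10\cdot2^p$. The following theorem was proved in \cite[Theorem 1.5]{OppZuk} for $l$ divisible by $3$, with a smaller constant than $\frac25$. Uniformly curved spaces are defined in \S\ref{uc subsec}.

\begin{theorem}[Fixed points in the density model; Theorem \ref{random} is the detailed form]
\label{random intro}
Let $k\ge2$ and $\frac13<d<\frac12$. For every uniformly curved space $\B$, a random group in $\mathcal D(k,l,d)$ a.a.s.\ has property $(F\B)$. Moreover, it a.a.s.\ has property $(FL^p)$ for all
$$2\le p\le\tfrac25\left(d-\tfrac13\right)l\log(2k-1).$$
\end{theorem}

At these densities $\Gamma$ is a.a.s.\ non-elementary hyperbolic \cite{Gro}. By Bourdon \cite{Bou}, such a group acts properly by affine isometries on $\ell^p$ once $p$ exceeds the conformal dimension of its boundary. As in \cite{OppZuk}, this gives the lower bound below. The upper bound is due to Mackay \cite[Proposition 1.7]{Mac}.

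\begin{corollary}
For $k\ge2$ and $\frac13<d<\frac12$, a random group $\Gamma$ in $\mathcal D(k,l,d)$ a.a.s.\ satisfies
$$\frac25\left(d-\frac13\right)\le\frac{\Confdim(\partial_\infty\Gamma)}{l\log(2k-1)}\le\frac{16}{(1-2d)\log2}.$$
\end{corollary}

\begin{remark}
Frost \cite{Fro} has a linear lower bound on the conformal dimension at all densities $0<d<\frac12$. Recently Oppenheim \cite{OppThr} proved fixed point theorems for all $d>\frac14$. They cover $p$ up to order $\sqrt{l/\log l}$, and uniformly curved spaces under an additional decay condition, so they do not contain Theorem \ref{random intro}.
\end{remark}

In \cite{OppZuk} the theorem is reduced, through three auxiliary random models, to the criterion for a Cayley complex. The links are then handled by an eigenvalue theorem for random graphs and two perturbation lemmas. We use neither a complex nor Theorem \ref{criterion intro}. We take the set $S$ of words of length $\lfloor l/3\rfloor$ that begin and end in $\mathcal A$, a choice due to \cite{KK}, and repeatedly replace a point $x\in\B$ by the barycenter of the points $ax$, $a\in S$. The relators force the spread of these points to decay geometrically (Proposition \ref{barycenter prop}). The one random matrix estimate that this requires is proved by the walk counting method of F\"uredi and Koml\'os \cite{FK}.

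\subsection{Organization}
Section \ref{prelim sec} fixes definitions. Section \ref{criterion sec} proves the criterion, and Section \ref{random sec} treats random groups. The last two sections are independent of each other.

\section{Preliminaries}
\label{prelim sec}

\subsection{Robust Banach property (T)}

This notion comes from \cite{OppRobust}, and we use it in the form given in \cite{OppZuk}. For a strongly continuous representation $\pi$ of $G$ and $f\in C_c(G)$, write $\pi(f)x=\int f(g)\pi(g)x\,d\mu(g)$, where $\mu$ is a Haar measure.

\begin{definition}
Let $K$ be a compact symmetric generating set of $G$, and let $\mathcal E$ be a class of Banach spaces. The group $G$ has \emph{robust property (T)} with respect to $\mathcal E$ if there are $\beta>1$ and real functions $f_j\in C_c(G)$ of integral $1$ with the following property. For every strongly continuous representation $\pi$ on a space in $\mathcal E$ with $\sup_{g\in K}\Vert\pi(g)\Vert\le\beta$, the operators $\pi(f_j)$ converge in norm, uniformly in $\pi$, to a projection onto the invariant vectors.
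\end{definition}

Every compact subset of $G$ lies in a power of $K\cup\{1\}$, so another choice of $K$ only changes $\beta$.

\subsection{Uniformly curved and Hilbertian spaces}
\label{uc subsec}

Let $V$ be a finite set with positive weights $m$. A matrix $U$ indexed by $V$ acts on functions $f:V\to\B$, normed by $\Vert f\Vert^2=\sum_v m(v)|f(v)|^2$. We write $\Vert U\Vert_{\B}$ for its operator norm, and $\Vert U\Vert$ in the scalar case. The matrix is \emph{fully contractive} if $\Vert U\Vert_{\B}\le1$ for all Banach spaces $\B$.

\begin{definition}[Pisier \cite{Pis}]
Let $\Delta_{\B}(t)$ be the supremum of $\Vert U\Vert_{\B}$ over all $(V,m)$ and all fully contractive $U$ with $\Vert U\Vert\le t$. The space $\B$ is \emph{uniformly curved} if $\Delta_{\B}(t)\to0$ as $t\to0$.
\end{definition}

For $0<\theta\le1$, start with the complex interpolation spaces $[\B_0,\B_1]_{\theta'}$ in which $\B_1$ is a Hilbert space and $\theta\le\theta'\le1$. Let $\mathcal E_\theta$ be the class that they generate under subspaces, quotients, $\ell^2$-sums and ultraproducts. For $p\ge2$, all $L^p$ spaces lie in $\mathcal E_{2/p}$. An upper bound on $\Vert U\Vert_{\B}$ survives these four operations, and $\Vert U\Vert_{[\B_0,\B_1]_\theta}\le\Vert U\Vert_{\B_0}^{1-\theta}\Vert U\Vert_{\B_1}^{\theta}$ (see \cite[Lemma 3.1]{Sal}; the case of $\ell^2$-sums is immediate). Hence
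\begin{equation}
\label{interpolation}
\Delta_{\B}(t)\le t^\theta\qquad\text{for }\B\in\mathcal E_\theta,\ 0<t\le1 .
\end{equation}

\subsection{Simplicial complexes}

We write $X(i)$ for the set of $i$-dimensional simplices of $X$, viewed as sets of vertices. The complex is \emph{pure} $n$-dimensional if every simplex lies in an $n$-simplex. It is \emph{gallery connected} if any two $n$-simplices are joined by a chain of $n$-simplices in which consecutive ones share an $(n-1)$-face. The \emph{link} $X_\tau$ of $\tau\in X(n-2)$ is the graph with vertices $v$ such that $\tau\cup v\in X(n-1)$ and edges $\{u,v\}$ such that $\tau\cup\{u,v\}\in X(n)$.

\section{\.Zuk's criterion}
\label{criterion sec}

The hypothesis on the links is used only through the following inequality.

\begin{lemma}
\label{link lemma}
Let $L=(V,E)$ be a finite connected graph with $\lambda_L^{\B}\le\lambda<1$. Given $\Phi:E\to\B$, let $f(v)$ be the mean of $\Phi$ over the edges at $v$. Then, summing over ordered pairs of adjacent vertices,
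$$\sum_{(u,v)}|f(v)-Af(u)|^2\le\left(\frac{1+\lambda}{1-\lambda}\right)^2\sum_{(u,v)}|f(v)-\Phi(\{u,v\})|^2 .$$
\end{lemma}

\begin{proof}
Subtracting a constant from $\Phi$ changes neither sum, so assume $\sum_{e\in E}\Phi(e)=0$. Then $Mf=0$, and so $\Vert Af\Vert\le\lambda\Vert f\Vert$. By the triangle inequality, the left sum is at most $(\Vert f\Vert+\Vert Af\Vert)^2\le(1+\lambda)^2\Vert f\Vert^2$. The vector $Af(u)-f(u)$ is the mean of $f(v)-\Phi(\{u,v\})$ over the neighbors $v$ of $u$. By convexity, the right sum is therefore at least $\Vert Af-f\Vert^2\ge(1-\lambda)^2\Vert f\Vert^2$.
\end{proof}

For the rest of this section, $X$ is a pure $n$-dimensional, gallery connected complex with connected $1$-dimensional links, and $n\ge2$. The locally compact unimodular group $G$ acts on $X$ simplicially, with finitely many orbits of simplices. We assume that the stabilizers $G_\tau$ and $G_\sigma$ of all $\tau\in X(n-2)$ and $\sigma\in X(n)$ are compact and open, as they are for a proper action.

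A \emph{flag} is a pair $(\tau,\sigma)\in X(n-2)\times X(n)$ with $\tau\subset\sigma$. There are finitely many orbits of flags and their stabilizers are open, so compactness of $G_\tau$ makes $X_\tau$ finite. Choose sets $D(n-2)$ and $D(n)$ of orbit representatives. Let $\Omega$ be the finite set of flags with $\tau\in D(n-2)$ or $\sigma\in D(n)$, and put
$$K=\{g\in G: g\Omega\cap\Omega\ne\emptyset\}.$$
This set is symmetric, compact and open. It also generates $G$. Indeed, if a flag shares $\tau$ or $\sigma$ with a flag of $\Omega$, then one element of $G$ moves both flags into $\Omega$, so the first lies in $K\Omega$. By gallery connectedness all flags lie in $\langle K\rangle\Omega$, which forces $G=\langle K\rangle K$.

We need the usual change of summation in Garland's method (compare \cite{BS, OppZuk}).

\begin{lemma}
\label{summation lemma}
Let $F\ge0$ be a function on flags with $F(g\tau,g\sigma)\le\kappa F(\tau,\sigma)$ for all $g\in K$ and all flags. Then each of the sums
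$$\Sigma(F)=\sum_{\sigma\in D(n)}\frac1{\mu(G_\sigma)}\sum_{\tau\subset\sigma}F(\tau,\sigma),\qquad
\Sigma'(F)=\sum_{\tau\in D(n-2)}\frac1{\mu(G_\tau)}\sum_{\sigma\supset\tau}F(\tau,\sigma)$$
is at most $\kappa$ times the other.
\end{lemma}

\begin{proof}
Fix an orbit $O$ of flags. By unimodularity, their stabilizers all have the same measure $\mu_O$. The flags of $O$ that occur in $\Sigma(F)$ form a single orbit of some $G_\sigma$. There are thus $\mu(G_\sigma)/\mu_O$ of them, and their total weight is $1/\mu_O$. The same holds in $\Sigma'(F)$. All these flags lie in $O\cap\Omega$, where any value of $F$ is at most $\kappa$ times any other.
\end{proof}

Let $G$ act continuously on $\B$ by bounded affine maps, with linear part $\pi$. For a map $\phi:X(n)\to\B$ and $\eta\in X(n-1)$, let $\bar\phi(\eta)$ be the mean of $\phi$ over the $n$-simplices containing $\eta$. Define the down-up walk, the gradient and the energy by
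$$T\phi(\sigma)=\frac1{n+1}\sum_{v\in\sigma}\bar\phi(\sigma\setminus v),\qquad
\nabla\phi(\sigma,v)=\phi(\sigma)-\bar\phi(\sigma\setminus v),$$
$$\En(\phi)=\sum_{\sigma\in D(n)}\frac1{\mu(G_\sigma)}\sum_{v\in\sigma}|\nabla\phi(\sigma,v)|^2 .$$
We call $\phi$ \emph{equivariant} if $\phi(g\sigma)=g\phi(\sigma)$ for all $g$ and $\sigma$. Affine maps commute with means, so $T$ preserves equivariance.

\begin{lemma}
\label{contraction lemma}
Suppose that $\lambda^{\B}_{X_\tau}\le\lambda<1$ for all $\tau\in X(n-2)$ and that $\Vert\pi(g)\Vert\le\beta$ for all $g\in K$. Then every equivariant $\phi$ satisfies
$$\En(T\phi)\le r^2\En(\phi),\qquad\text{where}\quad r=\beta^2\,\frac n{n+1}\,\frac{1+\lambda}{1-\lambda}.$$
\end{lemma}

\begin{proof}
For a vertex $v$ of $X_\tau$ put $f_\tau(v)=\bar\phi(\tau\cup v)$. For $\eta\in X(n-1)$ and $\sigma=\eta\cup v\in X(n)$ we have
$$(n+1)\,T\phi(\sigma)=\bar\phi(\eta)+\sum_{u\in\eta}f_{\eta\setminus u}(v).$$
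With $\eta$ fixed, the possible vertices $v$ are exactly the neighbors of $u$ in $X_{\eta\setminus u}$. Subtracting the mean over $v$ therefore gives
\begin{equation}
\label{gradient}
(n+1)\,\nabla T\phi(\sigma,v)=\sum_{u\in\sigma\setminus v}\big(f_\tau(v)-Af_\tau(u)\big),\qquad\tau=\sigma\setminus\{u,v\}.
\end{equation}
Define two functions on flags, summing over the two orderings $(u,v)$ of $\sigma\setminus\tau$:
$$F_1(\tau,\sigma)=\sum|f_\tau(v)-Af_\tau(u)|^2,\qquad F_2(\tau,\sigma)=\sum|f_\tau(v)-\phi(\sigma)|^2 .$$
By \eqref{gradient} and Cauchy--Schwarz, $\En(T\phi)\le\frac n{(n+1)^2}\Sigma(F_1)$. Lemma \ref{link lemma}, applied in each $X_\tau$ to $\Phi(e)=\phi(\tau\cup e)$, gives $\Sigma'(F_1)\le\big(\frac{1+\lambda}{1-\lambda}\big)^2\Sigma'(F_2)$. Since $\phi(\sigma)-f_\tau(v)=\nabla\phi(\sigma,u)$, we have $\Sigma(F_2)=n\En(\phi)$. Finally, differences of points transform by $\pi$, so Lemma \ref{summation lemma} applies to $F_1$ and $F_2$ with $\kappa=\beta^2$. Chaining these estimates proves the lemma.
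\end{proof}

\begin{theorem}[\.Zuk type criterion]
\label{criterion}
Let $X$ and $G$ be as above and let $0\le\lambda<\frac1{2n+1}$. Let $\mathcal E$ be the class of Banach spaces $\B$ with $\lambda^{\B}_{X_\tau}\le\lambda$ for all $\tau\in X(n-2)$. Then $G$ has property $(F\B)$ for every $\B\in\mathcal E$, and it has robust property (T) with respect to $\mathcal E$.
\end{theorem}

\begin{proof}
The assumption on $\lambda$ says that $\frac n{n+1}\frac{1+\lambda}{1-\lambda}<1$. Fix $\beta>1$ for which $r<1$, and consider an affine action on $\B\in\mathcal E$ with $\Vert\pi(g)\Vert\le\beta$ on $K$. Each $x\in\B$ gives an equivariant map
$$\phi_x(g\sigma)=\frac1{\mu(G_\sigma)}\int_{gG_\sigma}hx\,d\mu(h),\qquad g\in G,\ \sigma\in D(n).$$
For any $\phi$, the vector $\phi(\sigma)-T\phi(\sigma)$ is the mean of the vectors $\nabla\phi(\sigma,v)$. So Lemma \ref{contraction lemma} gives, for $\sigma\in D(n)$,
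\begin{equation}
\label{cauchy}
|T^{j+1}\phi_x(\sigma)-T^j\phi_x(\sigma)|\le\max_{v\in\sigma}|\nabla T^j\phi_x(\sigma,v)|\le r^j\sqrt{\mu(G_\sigma)\En(\phi_x)} .
\end{equation}
Hence $T^j\phi_x$ converges on $D(n)$, and by equivariance on all of $X(n)$, to an equivariant map with zero gradient. Such a map is constant by gallery connectedness, and its value is a fixed point. In particular $G$ has property $(F\B)$.

Now let the action be linear, and fix $\sigma\in D(n)$. The vector $T^j\phi_x(\sigma)$ is a convex combination of values of $\phi_x$, with coefficients that depend only on $X$, $\sigma$ and $j$. It thus equals $\pi(f_j)x$ for a probability density $f_j\in C_c(G)$ independent of $\pi$ and $x$. The energy $\En(\phi_x)$ involves the vectors $\pi(h)x$ only for $h$ in a fixed compact set, which lies in a power of $K$. So $\En(\phi_x)\le C|x|^2$ with $C$ independent of $\pi$. By \eqref{cauchy}, the operators $\pi(f_j)$ converge in norm, uniformly in $\pi$. We have seen that the limit maps into the invariant vectors, and it fixes them because $\int f_j\,d\mu=1$.
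\end{proof}

\section{Random groups in the Gromov density model}
\label{random sec}

Let $S$ be a set of $N$ elements, each given weight $1/N$, and let $J$ be the matrix that replaces a function on $S$ by its mean. Let $R\subseteq S^3$ be a set of triples in which every element of $S$ occurs as a first coordinate. Define $B_2f(a)$ and $B_3f(a)$ to be the means of $f(b)$ and of $f(c)$, respectively, over the triples $(a,b,c)\in R$ that begin with $a$.

\begin{proposition}
\label{barycenter prop}
Let $S$ be a finite family of elements of a group $\Gamma$, with repetitions allowed, such that the elements $a^{-1}a'$ $(a,a'\in S)$ generate a subgroup $H$ of finite index. Suppose that all triples $(a,b,c)\in R$ have the same product $abc=\gamma$ in $\Gamma$. If
$$\lambda=\max\{\Vert B_2-J\Vert_{\B},\Vert B_3-J\Vert_{\B}\}<\tfrac14,$$
then $\Gamma$ has property $(F\B)$.
\end{proposition}

\begin{proof}
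Given an affine isometric action on $\B$, start at any point $x_0$ and put
$$x_{t+1}=\frac1N\sum_{a\in S}ax_t,\qquad e_t=\Big(\frac1N\sum_{a\in S}|ax_t-x_{t+1}|^2\Big)^{1/2}.$$
Fix $t\ge1$, and let $f(b)=bx_t$ and $g(c)=\gamma c^{-1}x_t$. The mean of $f$ is $x_{t+1}$. Call the mean of $g$ $y$. The matrices $B_i-J$ kill constants, and $|g(c)-\gamma x_{t-1}|=|x_t-cx_{t-1}|$, so
$$\Vert B_2f-x_{t+1}\Vert\le\lambda e_t,\qquad\Vert B_3g-y\Vert\le\lambda\Vert g-\gamma x_{t-1}\Vert=\lambda e_{t-1}.$$
Every triple in $R$ satisfies $a\cdot f(b)=g(c)$, and averaging gives $a\cdot B_2f(a)=B_3g(a)$. Since each $a$ is an isometry, the function $a\mapsto ax_{t+1}$ is within distance $\lambda(e_t+e_{t-1})$ of the constant $y$. Then so is its mean $x_{t+2}$, and therefore
$$e_{t+1}\le2\lambda(e_t+e_{t-1}).$$
As $4\lambda<1$, the numbers $e_t$ decay geometrically.

We have $|ax_t-x_{t+1}|\le\sqrt N e_t$ for all $a\in S$, so $|hx_t-x_t|=O(e_t)$ for each fixed $h\in H$. Choose $a\in S$ and $j\ge1$ with $a^j\in H$. Then
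$$|x_{t+j}-x_t|\le|x_{t+j}-a^jx_t|+|a^jx_t-x_t|=O(e_t+\dots+e_{t+j-1}).$$
Thus $(x_{jt})_t$ converges to a point fixed by $H$. Its $\Gamma$-orbit is finite, and $\Gamma$ fixes the barycenter of that orbit.
\end{proof}

Two lemmas will verify the hypotheses. The first is a variant of \cite[Lemma 3.15]{KK}.

\begin{lemma}
\label{index lemma}
Let $\Gamma$ be generated by $\mathcal A$, where $|\mathcal A|\ge2$. Let $S$ be the set of reduced words of length $s\ge4$ whose first and last letters lie in $\mathcal A$. Then $H=\langle a^{-1}a':a,a'\in S\rangle$ has index at most $2$ in $\Gamma$.
\end{lemma}

\begin{proof}
Let $u,u'$ be reduced words that end in $\mathcal A$ and have the same length, $1$ or $2$. Pick a letter $x$ that is not inverse to the first letter of either, and pick $z\in\mathcal A$ with $z\ne x^{-1}$. The words $z^ixu$ and $z^ixu'$ lie in $S$ for a suitable $i\ge1$, so $uH=u'H$.

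Taking length $1$, the coset $Z=zH$ is the same for all $z\in\mathcal A$. Taking length $2$, for each $z\in\mathcal A$ the coset $xZ=xzH$ is the same for all letters $x\ne z^{-1}$. Using two different $z$, we see that $xZ$ is the same for all letters $x$, and it equals $z^{-1}Z=H$. So every letter takes $Z$ to $H$, and therefore also $H$ to $Z$. Hence $\Gamma/H=\{H,Z\}$.
\end{proof}

\begin{lemma}
\label{matrix lemma}
Let each triple of $S^3$ belong to $R$ independently with probability $\rho$, and suppose that $\nu=\rho N^2\ge N^\alpha$ for a constant $\alpha>0$. With probability tending to $1$ as $N\to\infty$, the matrices $\frac13(B_2-J)$ and $\frac13(B_3-J)$ are defined, are fully contractive, and have norm at most $\frac{10}{3\sqrt\nu}$.
\end{lemma}

\begin{proof}
By symmetry it is enough to treat $B=B_2$. Let $Y(a,b)$ be the number of $c$ with $(a,b,c)\in R$. The row and column sums of $Y$ are binomial with mean $\nu$. By Chernoff's bound, with probability tending to $1$ they all lie in $[\nu/2,2\nu]$. In that case $B=\Lambda Y$, where $\Lambda$ is diagonal with entries at most $2/\nu$. The row sums of $B$ are $1$ and its column sums are at most $4$. Convexity then gives $\Vert B\Vert_{\B}\le2$ and $\Vert J\Vert_{\B}\le1$ for every $\B$, which proves full contractivity. Put $W=Y-\nu J$. Since
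$$B-J=B(I-J)=\Lambda W(I-J),$$
it remains to show that $\Vert W\Vert\le5\sqrt\nu$ with probability tending to $1$.

Form a bipartite multigraph on two copies of $S$, with an edge $e$ from $a$ to $b$ for every triple $e=(a,b,c)\in S^3$. Let $r=\lceil\log^2N\rceil$. Then $\tr(WW^*)^r$ is a sum over the closed walks of length $2r$ that start in the first copy, and a walk contributes the product of the variables $1_{e\in R}-\rho$ along its steps. This product has expectation $0$ unless no edge is used exactly once. In that case the walk has $j\le r$ distinct edges, and the expectation is at most $\rho^j$ in absolute value.

To count these walks, call an edge \emph{open} at a given time if it has been used exactly once so far. There are four types of steps:
\begin{enumerate}
\item along a new edge to a new vertex (at most $N^2$ choices);
\item along a new edge to a visited vertex (at most $rN$ choices);
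\item along an open edge that is the only open edge at the current vertex (one choice);
\item any other step along a used edge (at most $r$ choices).
\end{enumerate}
Let $j_i$ be the number of steps of type $i$, so that $j=j_1+j_2$. We claim that
$$j_4\le2j_2+4(r-j).$$
Let $h(v)$ be the number of open edges at $v$, plus $1$ if $v$ is the current vertex. The quantity $Q=\sum_v\max\{h(v)-2,0\}$ starts at $0$ and is never negative. A step along a new edge changes $h$ only at its endpoint, where it adds $2$. So $Q$ is unchanged in type 1 and grows by at most $2$ in type 2. Exactly $2(r-j)$ steps use an edge for the third or a later time, and each raises $Q$ by at most $1$. A step along an open edge changes $h$ only at its starting point, where it subtracts $2$. It never raises $Q$, and it lowers $Q$ if it is of type 4. So at most $2j_2+2(r-j)$ steps along open edges are of type 4, and the claim follows.

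For large $N$, the walks with a prescribed sequence of types thus contribute at most
$$N\rho^jN^{2j_1}(rN)^{j_2}r^{j_4}\le N\nu^r\Big(\frac{r^3}N\Big)^{j_2}\Big(\frac{r^4}\nu\Big)^{r-j}\le N\nu^r .$$
There are at most $4^{2r}$ such sequences, and $\Vert W\Vert^{2r}\le\tr(WW^*)^r$. By Markov's inequality, $\mathbb P(\Vert W\Vert>5\sqrt\nu)\le N(4/5)^{2r}\to0$.
\end{proof}

\begin{theorem}
\label{random}
Let $k\ge2$ and $\frac13<d<\frac12$, and put $\delta_l=(2k-1)^{(1-d)l/2-\lfloor l/3\rfloor}$. A random group in $\mathcal D(k,l,d)$ a.a.s.\ has property $(F\B)$ simultaneously for all Banach spaces $\B$ with
$$\Delta_{\B}(15\sqrt2\,\delta_l)<\tfrac1{12}.$$
In particular, it a.a.s.\ has:
\begin{itemize}
\item property $(F\B)$ for any fixed uniformly curved space $\B$;
\item property $(F\B)$ for all $\B\in\mathcal E_\theta$ with $\theta>\dfrac{\log12}{\log(1/\delta_l)-\log(15\sqrt2)}$;
\item property $(FL^p)$ for all $2\le p<\dfrac{2\log(1/\delta_l)-\log450}{\log12}$.
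\end{itemize}
\end{theorem}

\begin{proof}
Let $q=2k-1$ and $\rho=\frac12q^{(d-1)l}$. Select each cyclically reduced word of length $l$ independently with probability $\rho$. There are at most $\frac43q^l$ such words, so by Chernoff's bound a.a.s.\ at most $\lfloor q^{dl}\rfloor$ are selected. Complete them at random to a set of exactly this size, or choose the set afresh if there are too many. By symmetry the result is uniformly distributed. We may therefore assume that a.a.s.\ all selected words are relators of $\Gamma$.

Let $S$ be as in Lemma \ref{index lemma} with $s=\lfloor l/3\rfloor$, and fix a word $w$ of length $l-3s$ in the letters of $\mathcal A$. The words $abcw$ with $a,b,c\in S$ are distinct and cyclically reduced. Let $R$ consist of the triples for which $abcw$ is selected. Then $R$ is distributed as in Lemma \ref{matrix lemma}, and a.a.s.\ all its triples have product $w^{-1}$ in $\Gamma$. Moreover
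$$q^s\ge N\ge k(k-1)q^{s-2}\ge\tfrac29q^s,\qquad\nu=\rho N^2\ge\tfrac2{81}\delta_l^{-2}.$$
Since $d>\frac13$, the numbers $\delta_l$ decay exponentially, so Lemma \ref{matrix lemma} applies. As $\frac{10}{3\sqrt\nu}\le15\sqrt2\,\delta_l$, it shows that a.a.s., for every $\B$ as in the statement,
$$\Vert B_i-J\Vert_{\B}\le3\Delta_{\B}(15\sqrt2\,\delta_l)<\tfrac14\qquad(i=2,3).$$
Lemma \ref{index lemma} and Proposition \ref{barycenter prop} now give property $(F\B)$. The first special case holds because $\delta_l\to0$, and the other two follow from \eqref{interpolation}.
\end{proof}

Theorem \ref{random intro} follows, because $2\log(1/\delta_l)=(d-\frac13)\,l\log(2k-1)+O_k(1)$ and $\log12<\frac52$.

\begin{remark}
When $3$ divides $l$, we have $\delta_l=(2k-1)^{-(3d-1)l/6}$. The detailed theorem in \cite[Section 4]{OppZuk} covers uniformly curved spaces with $\Delta_{\B}(20\sqrt2\,\delta_l)\le\frac1{26}$. Since $\Delta_{\B}$ is nondecreasing, Theorem \ref{random} contains that theorem, together with its explicit ranges of $\theta$ and $p$.
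\end{remark}

\end{document}
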